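\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Regularization by noise and the eigenvectors\\ of non normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the eigenvectors of a deterministic matrix $A$ perturbed by small
noise. For complex Gaussian noise of any size and for every $A$, we represent
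the eigenvectors exactly in terms of a Gaussian combination of the singular
vectors of $A-z$. For general i.i.d.\ noise, we prove quantum ergodicity under
an explicit condition on the singular values of $A-z$. As an application, the
eigenvectors of a banded Toeplitz matrix with noise entries of size
$N^{-\gamma}$, $1/2<\gamma<1$, are equidistributed, with correlation length of
order $N^{2\gamma-1}$. Together with the localization theorem of Basak, Vogel
and Zeitouni for $\gamma>1$, this establishes a transition at $\gamma=1$.
\end{abstract}

\section{Introduction}

Let $A$ be a deterministic $N\times N$ matrix, let $X$ have independent entries
of variance one, and put
$$M=A+\sqrt t\,X .$$
If $A$ is far from normal, a very small $t$ can change its spectrum completely.
\'Sniady \cite{Sn} showed that a suitable vanishing Gaussian perturbation drives
the empirical measure of eigenvalues to the Brown measure. Guionnet, Wood and
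Zeitouni \cite{GWZ} gave conditions under which a polynomially small $t$
suffices; see \cite{FPZ,Wo,SV,VZ} for later developments. The basic example is
the nilpotent shift $T_N$, with ones just above the diagonal. For every
$\gamma>1/2$, the eigenvalues of $T_N+N^{-\gamma}X$ equidistribute on the unit
circle. More generally, for a banded Toeplitz matrix with symbol $p$, their
empirical measure converges in probability to the image under $p$ of the uniform
measure on the circle \cite{BPZ}. These limits do not depend on $\gamma$.

The eigenvectors do. Basak, Vogel and Zeitouni \cite{BVZ} proved, under mild
assumptions on the symbol and the noise, that for $\gamma>1$ most eigenvectors
of a noisy banded Toeplitz matrix are localized on about $N/\log N$ sites at one
end of $\{1,\dots,N\}$. Their simulations indicate a different picture for
$\gamma<1$. As far as we know, that regime has remained open.

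Our goal is to describe the eigenvectors of $M$ for general $A$, and to deduce
delocalization for Toeplitz matrices in the whole range $1/2<\gamma<1$. We begin
with the class of perturbations.

\begin{definition}[Noise matrices]
$X$ is a \emph{noise matrix} if its entries are i.i.d., with a real or complex
law that does not depend on $N$ and has mean zero, variance one and finite
moments of all orders. It is a \emph{Ginibre matrix} if this law is standard
complex Gaussian.
\end{definition}

An event holds \emph{with overwhelming probability} if, for every $D$, its
probability is at least $1-N^{-D}$ for $N\ge N_0$. Here $N_0$ may depend on $D$,
on the law of the entries and on parameters declared fixed, but on nothing else.
Thus polynomially many such events may be intersected. We write $\|\cdot\|$,
$\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace
norms. Traces are not normalized, and $\ip uv=u^*v$. For $z\in\C$ we set
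$$H=A-z,\qquad R_z(y)=(H^*H+y)^{-1},\qquad \widetilde R_z(y)=(HH^*+y)^{-1}.$$

Our first result says that an eigenvector with eigenvalue near $z$ has the
quadratic statistics of the matrix $tR_z(y)$, where $y$ is chosen to make its
trace close to one.

\begin{theorem}\label{thm-qe}
Fix $\tau>0$ and let $X$ be a noise matrix. Let $A$, $z$ and $t,\omega>0$ be
deterministic, and put
$$R=R_z(\omega^2),\qquad \eps=1-t\tr R,\qquad L=1+t\omega^{-1}\tr R^{1/2}.$$
Assume that $0<\eps\le1/2$ and
\begin{equation}\label{eq-modes}
\sqrt t/\omega\le N^{-\tau}\eps^9L^{-4}.
\end{equation}
Let $B$ be deterministic with $\|B\|\le1$. Then, with overwhelming probability,
every unit vector $v$ with $\|(M-z)v\|\le\eps\omega$ satisfies
$$\Big|\ip v{Bv}-\frac{\tr BR}{\tr R}\Big|\le C\sqrt\eps,$$
where $C$ is a universal constant.
\end{theorem}

The conclusion applies in particular to every eigenvector whose eigenvalue is
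within $\eps\omega$ of $z$. Since $\omega^2/t$ is comparable to
$\tr(\omega^2R)$, it is a smoothed count of the singular values of $A-z$ below
$\omega$. Condition \eqref{eq-modes} asks that there be many of them.

For Gaussian noise no condition is needed, and the full law can be found. Let
$\xi$ be a standard complex Gaussian vector in $\C^N$. The function
$y\mapsto t\tr R_z(y)$ decreases from $\infty$ to $0$ on
$(-s_{\min}(H)^2,\infty)$. Let $y_*$ be the point where it equals one, and put
$\Sigma_z=tR_z(y_*)$. Functions of eigenvectors are always assumed invariant
under $v\mapsto e^{i\phi}v$.

\begin{theorem}\label{thm-gauss}
Let $X$ be a Ginibre matrix, and let $N$, $A$ and $t>0$ be arbitrary. Denote by
$(\lambda_i,v_i)$ the eigenvalues and unit eigenvectors of $M$.

{\rm(a)} Let $\mathcal E_z$ be the event that $t\ip\xi{R_z(y)\xi}=1$ has a
solution $y>0$. On this event the solution is unique, and we put $R=R_z(y)$,
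$\widetilde R=\widetilde R_z(y)$ and
$$v=\sqrt t\,R^{1/2}\xi,\qquad
w=y\ip v{\widetilde Rv}+\frac{|\ip v{HRv}|^2}{\ip v{Rv}}.$$
Then $0\le w\le1$, and for every measurable $f\ge0$,
\begin{equation}\label{eq-exact}
\E\sum_{i=1}^Nf(\lambda_i,v_i)
=\frac1{\pi t}\int_\C\E\big[f(z,v)\,w\,\mathbf 1_{\mathcal E_z}\big]\,d^2z .
\end{equation}

{\rm(b)} Let $F:\C^N\to\R$ be $1$-Lipschitz, let $U\subset\C$ be a Borel set and
let $u\ge1$. The expected number of indices $i$ with $\lambda_i\in U$ and
$$\big|F(v_i)-\E_\xi F(\Sigma_{\lambda_i}^{1/2}\xi)\big|
>C\big(u\|\Sigma_{\lambda_i}\|\big)^{1/4}$$
is at most $C\,\mathrm{area}(U)\,t^{-1}e^{-u}$, where $C$ is universal.
\end{theorem}

So for polynomially small noise, all the eigenvectors at which
$\|\Sigma_z\|\log N$ is small look like Gaussian vectors of covariance
$\Sigma_z$.

These theorems should be compared with work on matrices whose noise has norm of
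order one. There, delocalization is proved in \cite{RV}, quantum ergodicity of
singular vectors in \cite{CEHS}, and Gaussianity of eigenvectors in
\cite{DYYY,Os}. The last two papers also treat a small Gaussian component, added
to a matrix that satisfies local laws. In the Hermitian case, small noise is
studied in \cite{vSW,Be}. The joint density of an eigenvalue and its eigenvector
for $A$ plus a Ginibre matrix is known; see Fyodorov \cite{Fy}, and \cite{MO}
for the Schur decomposition behind it. What is new in Theorem \ref{thm-gauss} is
the change of variables that turns this density into a Gaussian expectation with
a weight at most one. It removes all hypotheses on $A$ and $t$.

We turn to Toeplitz matrices. Fix $p(\zeta)=\sum_{|k|\le r}p_k\zeta^k$ and let
$P=(p_{k-j})_{j,k=1}^N$. The choice $p(\zeta)=\zeta$ gives $T_N$.

\begin{definition}[Regular angles]
An angle $\theta$ is \emph{regular} if $p'(e^{i\theta})\ne0$ and $e^{i\theta}$
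is the only point of the unit circle at which $p$ takes the value
$p(e^{i\theta})$.
\end{definition}

Regular angles form an open set. Fix a compact interval $I$ of regular angles and
$\gamma\in(1/2,1)$. Put
$$\kappa=\kappa(\theta)=\frac{N^{1-2\gamma}}{2|p'(e^{i\theta})|^2},\qquad
z(\theta,x)=p\big(e^{i\theta+x\kappa(\theta)}\big).$$

\begin{corollary}\label{cor-toep}
Let $M=P+N^{-\gamma}X$, where $X$ is a noise matrix. There are $c,b_0>0$ such
that, with $\eps=N^{-c}$ and
$$U=\{p(e^{i\theta+b}):\theta\in I,\ |b|\le b_0\},\qquad
S=\{z(\theta,x):\theta\in I,\ |x|\le1+\eps\},$$
the following hold with overwhelming probability.

{\rm(a)} At most $\eps N$ eigenvalues lie in $U\setminus S$.

{\rm(b)} For every unit eigenvector $v$ with eigenvalue $z(\theta,x)\in S$, every
interval $J$ and every integer $\ell\ge0$ such that $J$ and $J+\ell$ are
contained in $\{1,\dots,N\}$,
\begin{equation}\label{eq-corr}
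\Big|\sum_{j\in J}\bar v_jv_{j+\ell}
-\frac{|J|}N\,e^{i\ell\theta-\ell\kappa(\theta)}\Big|\le C\sqrt\eps .
\end{equation}
\end{corollary}

By \cite{BPZ}, the fraction of eigenvalues in $U$ tends to $|I|/2\pi$. Suppose
that all but finitely many angles are regular. Taking $\ell=0$ in
\eqref{eq-corr}, we conclude that, with probability tending to one, all but
$o(N)$ eigenvectors satisfy
$$\max_J\Big|\sum_{j\in J}|v_j|^2-\frac{|J|}N\Big|=o(1).$$
By \cite{BVZ} this fails for $\gamma>1$. The transition is therefore at
$\gamma=1$, where the correlation length $1/\kappa$ becomes comparable to $N$.

For Gaussian noise, the eigenvectors are random waves. Let $Z$ be the stationary
circular complex Gaussian process with $\E Z(s)\overline{Z(s')}=e^{-|s-s'|}$,
that is, the Ornstein--Uhlenbeck process. Put
$\psi_\theta=(N^{-1/2}e^{ij\theta}Z(j\kappa))_{j\le N}$.

\begin{corollary}\label{cor-wave}
In Corollary \ref{cor-toep}, let $X$ be a Ginibre matrix.

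{\rm(a)} Let $F:\C^N\to\R$ be $1$-Lipschitz. With overwhelming probability, every
unit eigenvector $v$ with eigenvalue $z(\theta,x)\in S$ satisfies
$|F(v)-\E F(\psi_\theta)|\le\eps^{1/5}$.

{\rm(b)} For a rectangle $\mathcal R\subset I\times[-1,1]$, the expected number
of eigenvalues $z(\theta,x)$ with $(\theta,x)\in\mathcal R$ is
$N\,\mathrm{area}(\mathcal R)/4\pi+o(N)$.
\end{corollary}

For instance, $F(v)=N^{-1}\sum_j\Phi(\sqrt N|v_j|)$ with $\Phi$ Lipschitz shows
that the empirical law of the numbers $N|v_j|^2$ is asymptotically exponential.
Part (b) shows that the width of $S$ is sharp.

\begin{remark}
Left eigenvectors are covered by transposition. We do not treat the critical
value $\gamma=1$, and we prove Corollary \ref{cor-wave} only for Ginibre noise.
We do not know whether the factor $L$ is needed in \eqref{eq-modes}.
\end{remark}

Theorem \ref{thm-qe} and Corollary \ref{cor-toep} rest on one invertibility
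criterion. For a $2N\times2N$ matrix $\Gamma$ with $N\times N$ blocks
$\Gamma_{ij}$, put
$$\cS_0(\Gamma)=t\begin{pmatrix}\tr\Gamma_{22}&0\\0&\tr\Gamma_{11}\end{pmatrix},
\qquad W=\sqrt t\begin{pmatrix}0&X\\X^*&0\end{pmatrix},$$
where scalars stand for multiples of the identity.

\begin{proposition}\label{prop-gap}
Fix $\tau>0$ and let $X$ be a noise matrix. Let $\Gamma$ be deterministic,
Hermitian and invertible, let $0<\eps\le1$, and put $q=\sqrt t\,\|\Gamma\|$ and
$L=1+t\|\Gamma\|\|\Gamma\|_1$. Assume that
$$\tfrac t2\tr\Gamma^2\le1-\eps,\qquad q\le N^{-\tau}\eps^9L^{-4}.$$
Then, with overwhelming probability,
$$\big\|(\Gamma^{-1}+\cS_0(\Gamma)+W)^{-1}\big\|\le C\|\Gamma\|L\eps^{-3}.$$
\end{proposition}

We prove Proposition \ref{prop-gap} in Section \ref{sec-gap}. The proof uses the
matrix concentration theory of \cite{BBvH,BvH}, and a Fock space factorization of
the kind used by Lehner \cite{Le}.

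\section{Proof of Theorem \ref{thm-qe}}

Put $Y=M-z$. We shall show that $Y^*Y$ dominates a small multiple of the centered
observable, up to an error of second order.

Dividing $H$ and $\sqrt t$ by $\omega$, we may assume $\omega=1$. We may also
assume that $B$ is Hermitian. Adding a scalar to $B$ does not change the quantity
to be estimated. After subtracting $\tr BR^2/\tr R^2$ and dividing by two, we may
therefore assume that
\begin{equation}\label{eq-center}
\|B\|\le1,\qquad \tr BR^2=0 .
\end{equation}
With $\widetilde R=\widetilde R_z(1)$, define for real $|s|\le1/2$
$$\Gamma_s=\begin{pmatrix}-1&H\\H^*&1-sB\end{pmatrix}^{-1},
\qquad\text{so that}\quad
\Gamma_0=\begin{pmatrix}-\widetilde R&HR\\RH^*&R\end{pmatrix}.$$
Then $\Gamma_0^2=\diag(\widetilde R,R)$. Hence $\|\Gamma_0\|\le1$ and
$t\tr\Gamma_0^2=2(1-\eps)$. With $\mathbf B=\diag(0,B)$ we have
$\Gamma_s=\Gamma_0(1-s\mathbf B\Gamma_0)^{-1}$, and so
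\begin{equation}\label{eq-norms}
\|\Gamma_s\|\le2,\qquad\|\Gamma_s\|_1\le4\tr R^{1/2}.
\end{equation}
The resolvent identity gives
$$\Gamma_s=\Gamma_0+s\,\Gamma_0\mathbf B\Gamma_0
+s^2\,\Gamma_0\mathbf B\Gamma_s\mathbf B\Gamma_0 .$$
The last term has trace norm at most $4s^2/t$. The diagonal blocks of
$\Gamma_0\mathbf B\Gamma_0$ have traces $\tr B(R-R^2)$ and $\tr BR^2$, and
$\tr\Gamma_0^3\mathbf B=\tr BR^2$. By \eqref{eq-center} we obtain, with universal
implied constants,
\begin{align*}
t\tr(\Gamma_s)_{11}&=-(1-\eps)+st\tr BR+O(s^2),\\
t\tr(\Gamma_s)_{22}&=1-\eps+O(s^2),\\
\tfrac t2\tr\Gamma_s^2&=1-\eps+O(s^2).
\end{align*}
It follows that
$$K_s:=\Gamma_s^{-1}+\cS_0(\Gamma_s)+W
=\begin{pmatrix}-\alpha_s&Y\\Y^*&\beta_s-s(B-t\tr BR)\end{pmatrix},$$
where the scalars $\alpha_s$ and $\beta_s$ are both $\eps+O(s^2)$, and
$\alpha_0=\beta_0=\eps$.

Let $s_0=c\sqrt\eps$, where the universal constant $c$ is so small that for
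$|s|\le s_0$ we have $\alpha_s,\beta_s\in[\eps/2,2\eps]$ and
$\frac t2\tr\Gamma_s^2\le1-\eps/2$. By \eqref{eq-modes} and \eqref{eq-norms},
Proposition \ref{prop-gap} applies to $\Gamma_s$, with $\eps/2$ and $\tau/2$.
So for each such $s$, with overwhelming probability,
$$\|K_s^{-1}\|\le CL\eps^{-3}\le C\sqrt{2N}.$$
The second inequality uses \eqref{eq-modes} and $tN\ge t\tr R\ge1/2$. Also,
$\|\partial_sK_s\|\le1+t\tr\Gamma_s^2\le3$. A net of mesh $1/N$ now shows that,
with overwhelming probability, $K_s$ is invertible for all $|s|\le s_0$ at once.

On this event the Schur complement
$$\alpha_s^{-1}Y^*Y+\beta_s-s(B-t\tr BR)$$
is invertible for all $|s|\le s_0$. It is Hermitian, continuous in $s$, and
positive definite at $s=0$. Hence it is positive definite at $s=\pm s_0$. For a
unit vector $v$ with $\|Yv\|\le\eps$, this gives
$$s_0\,|\ip v{Bv}-t\tr BR|\le 2\eps^{-1}\|Yv\|^2+2\eps\le4\eps .$$
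Since $t\tr BR=(1-\eps)\tr BR/\tr R$, the theorem follows.\qed

\section{Proof of Theorem \ref{thm-gauss}}

\noindent{\bf Proof of (a).}
By the Cauchy--Schwarz inequality and the identity $HRH^*=1-y\widetilde R$,
$$|\ip v{HRv}|^2\le\ip v{HRH^*v}\ip v{Rv}
=\big(1-y\ip v{\widetilde Rv}\big)\ip v{Rv}.$$
Thus $0\le w\le1$.

We count the solutions $(z,[v])\in\C\times\mathbb P^{N-1}$ of $(M-z)v=0$ by the
Kac--Rice formula. For a unit vector $v$, let $H_v$ be the compression of $H$ to
$v^\perp$. The density of $(M-z)v$ at the origin is
$(\pi t)^{-N}e^{-\|Hv\|^2/t}$. At a solution, the derivative of the equation is
$$(\dot z,\dot v)\mapsto(M-z)\dot v-\dot zv,\qquad \dot v\in v^\perp .$$
This map is block triangular. Its real Jacobian is $|\det(H_v+\sqrt tX')|^2$,
where the compression $X'$ of $X$ is a Ginibre matrix independent of $Mv$. Let
$dS$ be surface measure on the unit sphere of $\C^N$. The left side of
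\eqref{eq-exact} then equals
\begin{equation}\label{eq-KR}
\int d^2z\int\frac{dS(v)}{2\pi}\,f(z,v)\,\frac{e^{-\|Hv\|^2/t}}{(\pi t)^N}\,
\E|\det(H_v+\sqrt tX')|^2 .
\end{equation}

Expand the determinant in the minors of $X'$. These are orthogonal in $L^2$, and
a minor of order $k$ has second moment $k!$. Let $e_j$ denote the $j$th
elementary symmetric function of the eigenvalues. By the Cauchy--Binet formula,
\begin{align*}
\E|\det(H_v+\sqrt tX')|^2&=\sum_kk!\,t^ke_{N-1-k}(H_v^*H_v)\\
&=\frac1t\int_0^\infty e^{-y/t}\det(H_v^*H_v+y)\,dy .
\end{align*}
Next, apply Jacobi's identity for complementary minors to the matrix
$$\begin{pmatrix}-\sqrt y&H\\H^*&\sqrt y\end{pmatrix},
\qquad\text{whose inverse is}\qquad
\begin{pmatrix}-\sqrt y\,\widetilde R&HR\\RH^*&\sqrt y\,R\end{pmatrix},$$
removing the directions $(v,0)$ and $(0,v)$. The result is
$$\det(H_v^*H_v+y)=\det(H^*H+y)\,\ip v{Rv}\,w(y,v),$$
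where $w(y,v)$ is the expression in the theorem. Now
$$\varphi_y(g)=(\pi t)^{-N}\det(H^*H+y)\,e^{-(\|Hg\|^2+y\|g\|^2)/t}$$
is the density of $g=\sqrt t\,R_z(y)^{1/2}\xi$. Also,
$\frac12dS=\delta_0(\|g\|^2-1)\,dg$, where $\delta_0$ is the Dirac mass. Hence
\eqref{eq-KR} equals
$$\frac1{\pi t}\int d^2z\int_0^\infty dy\int dg\;\varphi_y(g)\,
\delta_0(\|g\|^2-1)\,\ip g{Rg}\,w(y,g)f(z,g).$$
Change variables from $g$ to $\xi$, and integrate first in $y$. For fixed $\xi$,
the function $\|g\|^2=t\ip\xi{R_z(y)\xi}$ is strictly decreasing in $y$, with
derivative $-\ip g{Rg}$. The integration therefore cancels the factor
$\ip g{Rg}$, and leaves \eqref{eq-exact}.

\medskip\noindent{\bf Proof of (b).}
Fix $z$ and put $a=\|\Sigma_z\|$. Since $w\le1$, it suffices to show that the
vector $v$ of part (a) satisfies the inequality in (b) with probability at most
$Ce^{-u}$. Put $g=\Sigma_z^{1/2}\xi$. We may assume $ua\le1$, because
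$|F(v)-\E F(g)|\le2$ in any case.

In an eigenbasis of $H^*H$ we have $v_j=r_jg_j$, where the positive numbers $r_j$
are either all at least one or all at most one. Since $(r-1)^2\le|r^2-1|$ for
$r>0$,
\begin{equation}\label{eq-mono}
\|v-g\|^2\le\big|\|v\|^2-\|g\|^2\big|=\big|1-\|g\|^2\big| .
\end{equation}
We have $\tr\Sigma_z=1$ and $\tr\Sigma_z^2\le a$. By Bernstein's inequality, the
right side of \eqref{eq-mono} is at most $C\sqrt{ua}$, except with probability
$2e^{-u}$. By Gaussian concentration, $|F(g)-\E F(g)|\le C\sqrt{ua}$, except with
probability $2e^{-u}$. These two bounds prove (b).\qed

\section{Proof of Corollaries \ref{cor-toep} and \ref{cor-wave}}

In this section $t=N^{-2\gamma}$, and constants may depend on $p$, $I$ and
$\gamma$. Put
$$\delta=Nt,\qquad \eta_N=\delta\log N+(N\delta)^{-1}.$$
Then $\kappa$ is comparable to $\delta$. Because $1/2<\gamma<1$, the number
$\eta_N$ tends to zero polynomially. We fix $c>0$ so small that $\eps=N^{-c}$
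satisfies $\eta_N\le\eps^{40}$ for large $N$.

Let $I'$ be a compact interval of regular angles containing $I$ in its interior.
Choose $b_0$ so small that $(\theta,b)\mapsto z=p(e^{i\theta+b})$ is injective on
$I'\times[-2b_0,2b_0]$, and that on this set, for $|\phi-\theta|\le\pi$, the
ratio
\begin{equation}\label{eq-ratio}
\frac{|p(e^{i\phi})-z|^2}{|p'(e^{i\theta})|^2\,((\phi-\theta)^2+b^2)}
=1+O(|\phi-\theta|+|b|)
\end{equation}
is bounded below by a positive constant. This is possible by Taylor's formula and
regularity.

Let $P^\circ$ be the circulant matrix with symbol $p$. Its eigenvectors are
$(e^{ij\phi})_j$, for $\phi\in(2\pi/N)\mathbb Z$, with eigenvalues
$p(e^{i\phi})$. The difference $P-P^\circ$ has bounded rank and bounded norm. Put
$$R^\circ=\big((P^\circ-z)^*(P^\circ-z)+\omega^2\big)^{-1},\qquad
\Omega(\theta,\mu)=\Big(\frac1Ne^{i(j-k)\theta-\mu|j-k|}\Big)_{j,k=1}^N .$$

\begin{lemma}\label{lem-circ}
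Let $z=p(e^{i\theta+b})$ with $\theta\in I'$, let $\omega\ge0$, and assume that
$\mu=(b^2+\omega^2|p'(e^{i\theta})|^{-2})^{1/2}$ lies in $[\kappa/2,2b_0]$. Then
$$\Big\|tR^\circ-\frac\kappa\mu\,\Omega(\theta,\mu)\Big\|_1\le C\eta_N,\qquad
\|R^\circ\|\le C\delta^{-2},\qquad \tr(R^\circ)^{1/2}\le CN\log N .$$
\end{lemma}

\begin{proof}
The last two bounds follow directly from \eqref{eq-ratio}. For the first, use the
Poisson kernel
$$\Pi_\mu(s)=\sum_{m\in\mathbb Z}e^{-\mu|m|-ims}
=\frac{2\mu}{s^2+\mu^2}\big(1+O(|s|+\mu)\big),\qquad|s|\le\pi .$$
Since $t/|p'(e^{i\theta})|^2=2\kappa/N$, the eigenvalues of $tR^\circ$ are
$$\frac\kappa{\mu N}\,\Pi_\mu(\phi-\theta)\big(1+O(|\phi-\theta|+\mu)\big).$$
The error terms sum to $O(\kappa\log N)$. The circulant with eigenvalues
$N^{-1}\Pi_\mu(\phi-\theta)$ has entries
$$\frac1N\sum_{m\equiv j-k\ (\mathrm{mod}\ N)}e^{im\theta-\mu|m|}.$$
The terms $m=j-k$ form $\Omega(\theta,\mu)$. The terms $m>j-k$ and the terms
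$m<j-k$ each form a matrix of rank one and norm $O(1/(N\mu))$.
\end{proof}

Let $R=R_z(\omega^2)$ be formed with $A=P$, and let $\omega>0$. The matrices
$R^{-1}$ and $(R^\circ)^{-1}$ differ by a matrix of bounded rank. Hence
\begin{equation}\label{eq-rank}
\|tR-tR^\circ\|_1\le Ct/\omega^2,\qquad
\tr R^{1/2}\le\tr(R^\circ)^{1/2}+C/\omega ,
\end{equation}
where the second bound follows from interlacing.

\subsection{Proof of Corollary \ref{cor-toep}}

We first prove (b). For $z=z(\theta,x)\in S$, choose $\omega$ so that
$\mu=(1+2\eps)\kappa$. Then $\omega^2\ge\eps\delta^2/C$, so
$t/\omega^2\le C\eta_N/\eps$. Lemma \ref{lem-circ} and \eqref{eq-rank} give
\begin{equation}\label{eq-par}
\eps\le1-t\tr R\le3\eps,\qquad L\le C\eps^{-1/2}\log N,\qquad
\sqrt t/\omega\le\eps^{19}.
\end{equation}
Therefore \eqref{eq-modes} holds with $\tau=c$.

The trace norm of an $N\times N$ Toeplitz matrix is at most $N$ times the $L^1$
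norm of its symbol, and $\|\Pi_\mu-\Pi_\kappa\|_{L^1}\le C\eps$. Writing
$\Omega_\theta=\Omega(\theta,\kappa(\theta))$, we conclude that
\begin{equation}\label{eq-omega}
\|tR-\Omega_\theta\|_1\le C\eps .
\end{equation}

Apply Theorem \ref{thm-qe} at the points of a net of mesh $N^{-3}$ in
$(\theta,x)$. As observables, take the fewer than $N^3$ matrices $B$ defined by
$\ip v{Bv}=\sum_{j\in J}\bar v_jv_{j+\ell}$. Each has norm at most one, and
$$\tr B\Omega_\theta=\frac{|J|}N\,e^{i\ell\theta-\ell\kappa(\theta)} .$$
Every point of $S$ is within $O(N^{-3})$ of a net point, and this is less than
$\eps\omega$. Moving $\theta$ by $N^{-3}$ changes $\tr B\Omega_\theta$ by
$O(N^{-2})$. Thus (b) follows from \eqref{eq-omega}.

For (a), put $M^\circ=P^\circ+\sqrt tX$. Consider the region
$$\mathcal O=\{i\theta+b:\ \theta\in I',\ (1+\eps/2)\kappa(\theta)\le|b|\le2b_0\}.$$
For $z=p(e^u)$ with $u\in\mathcal O$, take
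$$\Gamma=\begin{pmatrix}0&P^\circ-z\\(P^\circ-z)^*&0\end{pmatrix}^{-1}.$$
Its diagonal blocks vanish, so $\cS_0(\Gamma)=0$. Lemma \ref{lem-circ} with
$\omega=0$ gives
$$\tfrac t2\tr\Gamma^2=\frac\kappa{|b|}+O(\eta_N)\le1-\frac\eps4,\qquad
q\le C\eta_N^{1/2},\qquad L\le C\log N .$$
By Proposition \ref{prop-gap} and a net argument, with overwhelming probability
$\|(M^\circ-z)^{-1}\|\le N^2$ for all $u\in\mathcal O$. On this event the
function
$$h(u)=\frac{\det(M-z)}{\det(M^\circ-z)}
=\det\big(1+(M^\circ-z)^{-1}(P-P^\circ)\big)$$
is holomorphic on $\mathcal O$. It is bounded by $N^C$, because $P-P^\circ$ has
bounded rank.

Cover the set of $u=i\theta+b$ that parametrizes $U\setminus S$ by discs of
radius $\eps|b|/20$, centered at points $i\theta+b$ of that set. Summing over
dyadic ranges of $|b|$, we see that $O(\eps^{-2}\delta^{-1})$ discs suffice. If
$b_0$ is small enough, the discs with twice these radii lie in $\mathcal O$.

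We now use the least singular value bound of Tao and Vu \cite[Theorem 2.1]{TV}.
It states that if a deterministic matrix $A'$ has norm at most a fixed power of
$N$, then for every $D$ there is $C_D$ such that $\|(A'+X)^{-1}\|\le N^{C_D}$
with probability at least $1-N^{-D}$. We apply it at the centers of the discs.
Since
$$1/h=\det\big(1+(M-z)^{-1}(P^\circ-P)\big),$$
we get $|h|\ge N^{-C_D'}$ at all the centers, with probability at least
$1-N^{-D}$. By Jensen's formula, each disc then contains $O_D(\log N)$ zeros of
$h$. The number of eigenvalues in $U\setminus S$ is therefore
$O_D(\eps^{-2}\delta^{-1}\log N)$. As $\delta^{-1}\le N\eta_N$, this is at most
$\eps N$ for large $N$.\qed

\subsection{Proof of Corollary \ref{cor-wave}}

Let $z\in S$, and let $R$ be as in \eqref{eq-par}. Since $t\tr R<1$, we have
$\Sigma_z\ge tR$, and so $\|\Sigma_z-tR\|_1=1-t\tr R\le3\eps$. With
\eqref{eq-omega} and $\|\Omega_\theta\|\le C\eta_N$, this gives
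$$\|\Sigma_z-\Omega_\theta\|_1\le C\eps,\qquad\|\Sigma_z\|\le C\eps .$$
The vector $\psi_\theta$ has the law of $\Omega_\theta^{1/2}\xi$. By the
Powers--St\o rmer inequality,
$$\E\|\Sigma_z^{1/2}\xi-\Omega_\theta^{1/2}\xi\|^2
=\|\Sigma_z^{1/2}-\Omega_\theta^{1/2}\|_2^2\le C\eps .$$
Part (a) now follows from Theorem \ref{thm-gauss}(b), applied to the set $S$ with
$u=(D+3)\log N$.

For (b), we evaluate the weight in \eqref{eq-exact} at $z=z(\theta,x)$, for fixed
$\theta\in I$ and $|x|<1$. Put $\alpha=\sqrt{1-x^2}$, and write
$y=\beta^2|p'(e^{i\theta})|^2\kappa^2$. For fixed $\beta$ near $\alpha$, Lemma
\ref{lem-circ} and \eqref{eq-rank} give
$$t\tr R_z(y)\to(x^2+\beta^2)^{-1/2},\qquad \|tR_z(y)\|\le t/y\to0 .$$
Hence $t\ip\xi{R_z(y)\xi}$ has the same limit in probability. By monotonicity in
$y$, the probability of $\mathcal E_z$ tends to one, and the solution satisfies
$\beta\to\alpha$ in probability.

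The matrices $yR$, $y\widetilde R$ and $\sqrt y\,HR$ have norm at most one. They
change by $o(1)$ in norm when $y$ is multiplied by $1+o(1)$. So does the vector
$\sqrt tR^{1/2}\xi$, by the argument for \eqref{eq-mono}. We may therefore
compute their quadratic forms at $\beta=\alpha$, where these forms concentrate
around their means. We may also replace $P$ by $P^\circ$, at a cost $O(t/y)$.

In the variable $s=(\phi-\theta)/\kappa$, the eigenvalues of $tR^\circ$ produce
in the limit the measure $ds/(\pi(1+s^2))$. The three matrices become
$$\frac{\alpha^2}{1+s^2},\qquad\frac{\alpha^2}{1+s^2},\qquad
\frac{\alpha(s+ix)}{1+s^2},$$
the last one up to a constant of modulus one. Their averages are $\alpha^2/2$,
$\alpha^2/2$ and $i\alpha x/2$. Hence, in probability,
$$w\to\frac{\alpha^2}2+\frac{\alpha^2x^2/4}{\alpha^2/2}=\frac12 .$$
Finally, $d^2z=(1+o(1))(Nt/2)\,d\theta\,dx$. Since $w\le1$, part (b) follows from
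\eqref{eq-exact} by dominated convergence.\qed

\section{Proof of Proposition \ref{prop-gap}}\label{sec-gap}

We use the following result. It combines the universality of the spectrum, due to
Brailovskaya and van Handel \cite{BvH}, with the intrinsic freeness theorem of
Bandeira, Boedihardjo and van Handel \cite{BBvH}.

Let $\mathbf Z=Z_0+\sum_iZ_i$, where $Z_0$ is a deterministic Hermitian
$d\times d$ matrix, and the $Z_i$ are independent, centered and Hermitian, with
$\|Z_i\|\le K$. Put
$$\sigma^2=\|\E(\mathbf Z-Z_0)^2\|,\qquad
\nu^2=\sup_{\|B\|_2\le1}\E|\tr B(\mathbf Z-Z_0)|^2 .$$
Choose Hermitian matrices $B_k$ such that $\sum_kg_kB_k$, with independent real
standard Gaussians $g_k$, has the same covariance as $\mathbf Z-Z_0$. Let
$\ell_k$ be the creation operators on the full Fock space, so that
$\ell_k^*\ell_m=\delta_{km}$. Set
$$\mathbf Z_{\rm free}=Z_0\otimes1+\sum_kB_k\otimes(\ell_k+\ell_k^*).$$

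\begin{theorem}[\cite{BBvH,BvH}]\label{thm-bvh}
For $u\ge1$, with probability at least $1-2de^{-u}$, every eigenvalue of
$\mathbf Z$ is within
$$C\big(\nu^{1/2}\sigma^{1/2}(\log d)^{3/4}+\nu u^{1/2}
+K^{1/3}\sigma^{2/3}u^{2/3}+Ku\big)$$
of the spectrum of $\mathbf Z_{\rm free}$. The constant $C$ is universal.
\end{theorem}

Applied to $\Gamma^{-1}+\cS_0(\Gamma)+W$ itself, this bound would be too weak. We
first rescale the matrix. Put $Q=|\Gamma|^{1/2}$ and
$$\mathbf Z=Q\big(\Gamma^{-1}+\cS_0(\Gamma)+W\big)Q .$$
It suffices to prove that $\|\mathbf Z^{-1}\|\le CL\eps^{-3}$ with overwhelming
probability.

\begin{lemma}\label{lem-free}
For large $N$, we have $\|\mathbf Z_{\rm free}^{-1}\|\le CL\eps^{-3}$.
\end{lemma}

We prove the lemma in Section \ref{sec-free}, and first complete the proof of the
proposition.

Truncate the entries of $X$ at $N^{\tau/2}$, then center and normalize them. All
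moments are finite, so with overwhelming probability this changes $X$ by at most
$1/N$ in norm. It then changes $\mathbf Z$ by at most $q/N=o(\eps^3/L)$. We may
thus assume that $|X_{ij}|\le2N^{\tau/2}$.

Define $\cS(G)=\E\,WGW$ for deterministic $G$. With $\varrho=\E X_{11}^2$, a
direct computation gives
\begin{equation}\label{eq-S}
\cS=\cS_0+\cS_1,\qquad
\cS_1(G)=t\begin{pmatrix}0&\varrho\,G_{21}^T\\\bar\varrho\,G_{12}^T&0\end{pmatrix},
\qquad\|\cS_1(G)\|\le t\|G\| .
\end{equation}
In particular, $\|\cS(|\Gamma|)\|\le2t\|\Gamma\|_1$. Write $\mathbf Z-Z_0$ as a
sum over the entries of $X$. Since $\|Q\|^2=\|\Gamma\|$, we get
$$\sigma^2=\|Q\cS(|\Gamma|)Q\|\le2L,\qquad\nu\le\sqrt2\,q,\qquad
K\le2N^{\tau/2}q .$$
Take $u=(D+2)\log N$ in Theorem \ref{thm-bvh}. The distance there is then at most
$$C_D\,(N^{\tau/2}qL)^{1/3}\log N\le C_D\,N^{-\tau/6}(\log N)\,\eps^3/L .$$
This is negligible compared with the spectral gap in Lemma \ref{lem-free}, and
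the proposition follows.\qed

\subsection{Proof of Lemma \ref{lem-free}}\label{sec-free}

Choose Hermitian $B_k'$ such that $\sum_kg_kB_k'$ has the covariance of $W$, and
put $\Lambda=\sum_kB_k'\otimes\ell_k$. We identify a matrix $G$ with $G\otimes1$.
Then $\Lambda^*G\Lambda=\cS(G)$, and
$$\mathbf Z_{\rm free}
=Q\big(\Gamma^{-1}+\cS_0(\Gamma)+\Lambda+\Lambda^*\big)Q .$$
Let $\mathbf J=Q\Gamma^{-1}Q$ be the sign of $\Gamma$, and put
$V=\mathbf JQ\Lambda Q$. Using $Q\mathbf JQ=\Gamma$ and $\mathbf J^2=1$, we
obtain the factorization
\begin{equation}\label{eq-fact}
\mathbf Z_{\rm free}=(1+V)^*\mathbf J(1+V)-Q\cS_1(\Gamma)Q .
\end{equation}
By \eqref{eq-S}, the last term has norm at most $q^2$.

To invert $1+V$, introduce the positive map $\Phi(G)=\cS(\Gamma G\Gamma)$. By
induction on $k\ge1$,
\begin{equation}\label{eq-powers}
(V^k)^*V^k=Q\,\Phi^{k-1}\big(\cS(|\Gamma|)\big)\,Q .
\end{equation}
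We exhibit a positive matrix that $\Phi$ contracts. Put
$$a_1^2=t\|\Gamma_{22}\|_2^2+\frac\eps4,\qquad
a_2^2=t\|\Gamma_{11}\|_2^2+\frac\eps4,\qquad m=t\|\Gamma_{12}\|_2^2 ,$$
and let $G_*=\diag(a_1,a_2)$, with scalar blocks. Then
$\sqrt\eps/2\le G_*\le2$. The two blocks of $\cS_0(\Gamma G_*\Gamma)$ are at most
$a_1m+a_2a_1^2$ and $a_1a_2^2+a_2m$, respectively. Hence
$$\cS_0(\Gamma G_*\Gamma)\le(m+a_1a_2)\,G_*
\le\Big(\frac t2\tr\Gamma^2+\frac\eps4\Big)G_*
\le\Big(1-\frac{3\eps}4\Big)G_* .$$
Moreover, $\|\cS_1(\Gamma G_*\Gamma)\|\le2q^2\le\eps^{3/2}/8$ for large $N$.
Therefore $\Phi(G_*)\le(1-\eps/2)G_*$.

Since $\cS(|\Gamma|)\le4t\|\Gamma\|_1\eps^{-1/2}G_*$, equation \eqref{eq-powers}
gives
$$\|V^k\|^2\le8L\eps^{-1/2}(1-\eps/2)^{k-1}.$$
The Neumann series for $(1+V)^{-1}$ thus converges, and
$\|(1+V)^{-1}\|\le CL^{1/2}\eps^{-5/4}$. The first term in \eqref{eq-fact}
therefore has an inverse of norm at most $CL\eps^{-5/2}$. As
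$q^2L\eps^{-5/2}\to0$, the second term is a small perturbation, and the lemma
follows.\qed

\begin{thebibliography}{99}

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R. van Handel. Matrix
concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).

\bibitem{BPZ} A. Basak, E. Paquette and O. Zeitouni. Spectrum of random
perturbations of Toeplitz matrices with finite symbols. \emph{Trans. Amer. Math.
Soc.} 373 (2020).

\bibitem{BVZ} A. Basak, M. Vogel and O. Zeitouni. Localization of eigenvectors of
non-Hermitian banded noisy Toeplitz matrices. \emph{Probab. Math. Phys.} 4 (2023).

\bibitem{Be} L. Benigni. Eigenvectors distribution and quantum unique ergodicity
for deformed Wigner ensemble. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56
(2020).

\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix
concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024).

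\bibitem{CEHS} G. Cipolloni, L. Erd\H os, J. Henheik and D. Schr\"oder. Optimal
lower bound on eigenvector overlaps for non-Hermitian ensembles. \emph{J. Funct.
Anal.} 287 (2024).

\bibitem{DYYY} S. Dubova, K. Yang, H.-T. Yau and J. Yin. Gaussian statistics for
left and right eigenvectors of complex non-Hermitian matrices. Preprint (2024).

\bibitem{FPZ} O.~N. Feldheim, E. Paquette and O. Zeitouni. Regularization of
non-normal matrices by Gaussian noise. \emph{Int. Math. Res. Not.} (2015).

\bibitem{Fy} Y.~V. Fyodorov. Kac--Rice inspired approach to non-Hermitian random
matrices. Preprint (2025).

\bibitem{GWZ} A. Guionnet, P.~M. Wood and O. Zeitouni. Convergence of the
spectral measure of non-normal matrices. \emph{Proc. Amer. Math. Soc.} 142 (2014).

\bibitem{Le} F. Lehner. Computing norms of free operators with matrix
coefficients. \emph{Amer. J. Math.} 121 (1999).

\bibitem{MO} A. Maltsev and M. Osman. Bulk universality for complex non-Hermitian
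matrices with independent and identically distributed entries. \emph{Probab.
Theory Related Fields} (2024).

\bibitem{Os} M. Osman. Least non-zero singular value and the eigenvectors of
non-Hermitian random matrices. Preprint (2024).

\bibitem{RV} M. Rudelson and R. Vershynin. Delocalization of eigenvectors of
random matrices with independent entries. \emph{Duke Math. J.} 164 (2015).

\bibitem{SV} J. Sj\"ostrand and M. Vogel. Toeplitz band matrices with small
random perturbations. \emph{Indag. Math.} 32 (2021).

\bibitem{Sn} P. \'Sniady. Random regularization of Brown spectral measure.
\emph{J. Funct. Anal.} 193 (2002).

\bibitem{vSW} P. von Soosten and S. Warzel. Non-ergodic delocalization in the
Rosenzweig--Porter model. \emph{Lett. Math. Phys.} 109 (2019).

\bibitem{TV} T. Tao and V. Vu. Random matrices: the circular law. \emph{Commun.
Contemp. Math.} 10 (2008).

\bibitem{VZ} M. Vogel and O. Zeitouni. Deterministic equivalence for noisy
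perturbations. \emph{Proc. Amer. Math. Soc.} 149 (2021).

\bibitem{Wo} P.~M. Wood. Universality of the ESD for a fixed matrix plus small
random noise: a stability approach. \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 52 (2016).

\end{thebibliography}

\end{document}
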